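\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Vanishing crossover exponent for self-avoiding walk adsorption on Sierpinski fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the adsorption of ordinary self-avoiding walks on a side of the Sierpinski gasket fractal with scale factor $b$. For every $b\geq2$ we prove that the surface eigenvalue of the exact renormalization group transformation lies between $6/5$ and ${\rm const}\times\ln^2b$. Hence the crossover exponent $\phi$ is $O(\ln\ln b/\ln b)$, and it tends to zero as the fractal dimension approaches 2. This confirms a conjecture that Elezovi\'c-Had\v zi\'c and Vasiljevi\'c based on their solution for piecewise directed walks, and disproves the finite-size scaling prediction $\phi\to1/4$. Using a recent result on the honeycomb lattice correlation length, we also sharpen the bound for almost all $b$ and show that the Bouchaud--Vannimenus lower bound on $\phi$ fails for all large $b$.
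\end{abstract}

\section{Introduction}

A long polymer chain in a good solvent sticks to an attractive wall when the temperature falls below a critical value $T_a$ \cite{DeGennes,DeBell}. The standard model of this transition is a self-avoiding walk (SAW) on a lattice with a boundary, in which steps at the boundary carry an extra Boltzmann factor. At $T=T_a$ a chain of $N$ monomers has $M\sim N^\phi$ of them at the wall, and this relation defines the crossover exponent $\phi$.

On two-dimensional Euclidean lattices conformal invariance gives $\phi=1/2$ \cite{Burkhardt}. For the honeycomb lattice, the critical weight of a step \cite{DCS} and the adsorption threshold \cite{Beaton} are known rigorously. On finitely ramified fractals $\phi$ can be obtained exactly, by the real space renormalization group (RSRG) method of Bouchaud and Vannimenus \cite{Bouchaud}.

Much of the later work concerns the Sierpinski gasket (SG) family, whose members are labelled by an integer $b\geq2$ and have fractal dimensions tending to 2 as $b\to\infty$. The exponent $\phi$ was calculated exactly for $b\leq9$ \cite{Bubanja} and estimated by Monte Carlo renormalization for $b\leq100$ \cite{Zivic}. It decreases throughout this range. Kumar, Singh and Dhar \cite{Kumar} argued by finite-size scaling that $\phi\to1/4$ as $b\to\infty$ (see also the review \cite{DharSingh}). Elezovi\'c-Had\v zi\'c and Vasiljevi\'c \cite{EV} then studied piecewise directed walks (PDW), which have only three or four step directions within each generator. They found $\phi\sim{\rm const}/\ln b$, analytically in the first case and numerically in the second, and conjectured that $\phi\to0$ for the unrestricted SAW as well. To our knowledge, the choice between the limits $0$, $1/4$ and $1/2$ has remained open.

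In this paper we remove the restriction on directions and prove the conjecture. We show that there is a constant $C$ such that, for the ordinary SAW and every $b\geq2$,
\begin{equation}
\frac{\ln(6/5)}{2\ln b}\leq\phi(b)\leq\frac{2\ln\ln b+C}{\ln b}\, . \label{eq:main}
\end{equation}
No scaling hypothesis is made, and the only outside results used are those of \cite{DCS,GM} on the critical honeycomb lattice. The proof compares the generator of size $b$ with that of size $b+1$. A walk with many contacts gains much entropy when the wall is moved back by one row. On the other hand, any walk in the larger generator splits into two parts, each of which fits into the smaller one, and this limits the gain.

Section 2 defines the model and expresses the RSRG eigenvalues through averages over walks in a single generator. Section 3 contains the proof of (\ref{eq:main}). In section 4 we add a result from the recent preprint \cite{OpenAI}, and deduce that $\phi$ has the PDW order $1/\ln b$ for infinitely many $b$, and nearly that order for almost all $b$. Section 5 compares these findings with earlier predictions. Two estimates at the honeycomb critical point are derived in the appendices.

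\section{The model and the crossover exponent $\phi$}

To construct the SG fractal with scale factor $b$ \cite{Given}, one cuts an equilateral triangle into $b^2$ unit triangles and keeps the $b(b+1)/2$ that point upwards. This is the generator $G_1(b)$. Putting a copy of $G_r(b)$ in place of each kept triangle gives $G_{r+1}(b)$. The fractal dimension is $d_f=\ln[b(b+1)/2]/\ln b$, and the bottom side is the wall. A step is a passage through one kept unit triangle, from one of its vertices to another, and a SAW uses no vertex and no unit triangle twice. The RSRG acts on three partition functions of walks that cross a generator from corner to corner. The function $B$ refers to a generator in the bulk. For a generator resting on the wall, $B_1$ counts walks between the two lower corners and $B_2$ counts walks between a lower corner and the top.

It is convenient to use coordinates. For $n\geq0$, let $T_n$ be the graph whose vertices are \emph{sites} and \emph{cells}. Sites are the triples of non-negative integers with sum $n$, and cells are those with sum $n-1$. Each cell $c$ is joined to its three corners $c+e_1$, $c+e_2$, $c+e_3$, where the $e_i$ are the unit vectors. Thus the cells of $T_b$ are the kept triangles of $G_1(b)$, and $T_n$ is a triangular piece of the honeycomb lattice. Its corners are $P_i=ne_i$, with $P_1$ on the left, $P_2$ on the right and $P_3$ at the top. The side $S_i$ opposite $P_i$ consists of the sites whose $i$th coordinate is zero. We call the third coordinate the \emph{height}, so that the wall $S_3$ has height 0. A site $v$ has at most one lower cell, $v-e_3$, and at most two upper cells, $v-e_1$ and $v-e_2$. Each coordinate of a cell is the smaller of the corresponding coordinates of any two of its corners. Therefore a walk lies in a translate of $T_n$ as soon as all its sites do.

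Let $\Gamma_1(n)$ and $\Gamma_2(n)$ be the sets of self-avoiding paths in $T_n$ from $P_1$ to $P_2$ and from $P_1$ to $P_3$, respectively. For such a walk $\gamma$ we denote by $N$ the number of its cells (steps), and by $M=M_1+M_2$ the number of its cells of height 0. Of the latter, $M_1$ are crossed horizontally and $M_2$ are not. By symmetry, the polynomial
\[
f_n(B)=\sum_{\gamma\in\Gamma_i(n)}B^{N}
\]
is the same for $i=1$ and $i=2$. We have $f_0=1$ and $f_1=B$, and placing two triangles next to each other on the wall gives
\begin{equation}
f_{n+k}(B)\geq f_n(B)f_k(B)\, . \label{eq:super}
\end{equation}
In this notation the exact RSRG transformation \cite{Bouchaud,Bubanja} is
\begin{equation}
B'=f_b(B)\, ,\qquad B_i'=\sum_{\gamma\in\Gamma_i(b)}B^{N-M}B_1^{M_1}B_2^{M_2}\quad(i=1,2)\, . \label{eq:rg}
\end{equation}
The adsorption transition is described by the symmetric fixed point $B=B_1=B_2=B_b^*$, where $B_b^*$ is the positive solution of $f_b(B)=B$. Since $f_b(B)/B$ increases from 0 and $f_b(1)>1$, this solution is unique and smaller than 1. The crossover exponent and the end-to-end distance exponent are
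\begin{equation}
\phi=\frac{\ln\lambda_\phi}{\ln\lambda_\nu}\, ,\qquad \nu=\frac{\ln b}{\ln\lambda_\nu}\, . \label{eq:phi}
\end{equation}
Here $\lambda_\nu=f_b'(B_b^*)$, and $\lambda_\phi$ is the larger eigenvalue of the matrix $\mathbf A=(\partial B_i'/\partial B_j)_{i,j=1,2}$ at the fixed point. For instance, $b=2$ gives $B'=B^2+B^3$, $B_1'=B_1^2+BB_2^2$ and $B_2'=BB_2(1+B_1)$, from which the known value $\phi=0.5915$ follows.

Let $\langle\cdots\rangle_i$ denote the average over $\Gamma_i(b)$ with weights $(B_b^*)^N$. The normalizing sum is $B_b^*$, so that $\lambda_\nu=\langle N\rangle_i$ and $A_{ij}=\langle M_j\rangle_i$. Since $b\leq N\leq b(b+1)/2$,
\begin{equation}
b\leq\lambda_\nu\leq b^2\, . \label{eq:lnu}
\end{equation}
The largest eigenvalue of a non-negative matrix lies between its smallest and largest row sums, which gives
\begin{equation}
\min_i\langle M\rangle_i\leq\lambda_\phi\leq\max_i\langle M\rangle_i\, . \label{eq:rows}
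\end{equation}
By the chain rule, walks that cross $G_r(b)$ at the fixed point have on average $\lambda_\nu^r$ steps, of which a number of order $\lambda_\phi^r$ touch the wall. Thus (\ref{eq:phi}) agrees with the definition $M\sim N^\phi$.

We are left with corner-to-corner walks on a finite piece of a homogeneous lattice, which is also the starting point of the scaling theory of \cite{Dhar,Kumar}. The critical weight of a honeycomb vertex is $x_c=(2+\sqrt2)^{-1/2}$ \cite{DCS}. One of our steps accounts for two vertices, so we put $B_c=x_c^2$. In appendices A and B we show that there is a constant $K>0$ such that
\begin{align}
f_n(B_c)&\leq B_c &&(n\geq1)\, , \label{eq:up}\\
f_n(B_c)&\geq\exp[-K\ln^2(n+1)] &&(n\geq0)\, . \label{eq:low}
\end{align}
The first of these inequalities implies that $B_c\leq B_b^*<1$ for all $b\geq2$.

\section{The crossover exponent $\phi$ in the case of arbitrary $b$}

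Throughout this section $b\geq2$ and $B_c\leq B\leq1$. We shall estimate $f_{b+1}(B)$ from below in terms of the number of contacts in $T_b$, and then from above in terms of $f_b(B)$.

We begin by moving the wall. The idea is a lattice form of the relation between the monomer density near a wall and the force on that wall \cite{Joanny}, and the local moves are of the kind used since Kesten \cite{Kesten}. Translation by $e_3$ places $T_b$ in $T_{b+1}$ and leaves a free row below it. We label the vertices near the wall as follows:
\[
\begin{array}{lll}
\mbox{old wall:}& \mbox{sites } w_t=(b-t,t,1)\, ,& \mbox{cells } c_t=(b-1-t,t,1)\, ,\\[2pt]
\mbox{new wall:}& \mbox{sites } z_t=(b+1-t,t,0)\, ,& \mbox{cells } d_t=(b-t,t,0)\, .
\end{array}
\]
Take $\gamma\in\Gamma_i(b)$, translate it, and put the step $z_0d_0w_0$ in front of it. If $i=1$, also append the step $w_bd_bz_{b+1}$. The result belongs to $\Gamma_i(b+1)$ and has at most two additional steps.

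Suppose that the walk uses $c_t$, with $1\leq t\leq b-2$, and consider the hexagon
\[
w_t,\ c_t,\ w_{t+1},\ d_{t+1},\ z_{t+1},\ d_t\, .
\]
Its last three vertices are unvisited. The sites $w_t$ and $w_{t+1}$ are not end points of the walk, and each has only two cells in the translated $T_b$. Hence each is visited only if its edge to $c_t$ is used. The walk therefore meets the hexagon in a single arc, of one or two edges. Replacing that arc by the complementary one gives a SAW with two more steps or one more step, respectively.

Hexagons whose labels $t$ have the same parity are disjoint, so they can be flipped independently. For each $\gamma$ we choose a parity class that contains $s\geq(M-2)/2$ of the available hexagons, and flip an arbitrary subset of these $s$. The flipped hexagons are exactly those with $1\leq t\leq b-2$ for which $z_{t+1}$ is visited. Thus both the subset and $\gamma$ can be recovered from the new walk. The walks obtained from $\gamma$ have total weight at least $B^{N+2}(1+B^2)^s$, so that for $i=1,2$
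\begin{equation}
f_{b+1}(B)\geq B^2\sum_{\gamma\in\Gamma_i(b)}B^N\e^{\kappa(M-2)}\, ,\qquad \kappa=\tfrac12\ln(1+B_c^2)\, . \label{eq:row}
\end{equation}

We now turn to the estimate from above. Cutting a walk at an extreme point goes back to Hammersley and Welsh \cite{HW}, and it was used in \cite{DCS} to compare strips of neighbouring widths. In a triangle, a cut at the top has a further property: it separates the contacts with the left side from the contacts with the right side.

Let $\gamma\in\Gamma_1(b+1)$, and let $h$ be the greatest height of its sites. Every cell of $\gamma$ has height at most $h$, and those of height $h$ are crossed horizontally. Consider the first maximal run of consecutive sites of $\gamma$ at height $h$, and let it begin at $u$ and end at $u'$. The run contains at least one step. Indeed, for $h=0$ it is the whole walk, while for $h>0$ the walk uses two cells at $u$, of which only one can be the lower cell. Being a straight segment, the run is determined by $u$ and $u'$, and its weight is at most 1. Let $\gamma_1$ be the part of $\gamma$ from $P_1$ to $u$, and $\gamma_2$ the part from $u'$ to $P_2$.

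We claim that $\gamma_1$ does not touch $S_1$. Pick a cell $c$ of the run. Follow $\gamma$ backwards from $P_2$ to $c$, leave $c$ through its top corner, and climb to $P_3$ by steps that each raise the height. This path joins the two ends of $S_1$ within the triangle, and it is disjoint from $\gamma_1$. By planarity it meets every path from $P_1$ to $S_1$, which proves the claim. In the same way, $\gamma_2$ does not touch $S_2$.

All sites of $\gamma_1$ thus have a positive first coordinate, and $\gamma_1-e_1$ is a walk in $T_b$. It goes from $P_1$ to $w=u-e_1$, never rises above $w$, and either has no steps or reaches $w$ through the lower cell. Let $U(w)$ be the total weight of the walks in $T_b$ with these properties. Such a walk uses neither upper cell of $w$, because that cell would be crossed horizontally and would then be the last one of the walk.

If $w=P_3$, then $U(w)\leq f_b(B)$. Otherwise we fix an upper cell of $w$ in $T_b$ and step through it to a site $(j,k,h+1)$, with $j+k=b-h-1$. From there we continue by any corner-to-corner walk of the triangle $T_j+(0,k,h+1)$ to its top $(0,k,h+1+j)$. Finally we go on to $P_3$ by any corner-to-corner walk of $T_k+(0,0,h+1+j)$. These two triangles lie above height $h$ and have only one site in common. For fixed $w$ we therefore obtain distinct members of $\Gamma_2(b)$, and so
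\[
U(w)\,Bf_j(B)f_k(B)\leq f_b(B)\, .
\]
Since $B\geq B_c$, inequality (\ref{eq:low}) gives, for every $w$,
\begin{equation}
U(w)\leq\frac{f_b(B)}{B}\exp[2K\ln^2(b+1)]\, . \label{eq:U}
\end{equation}
By mirror symmetry, the same bound holds for the total weight of the possible parts $\gamma_2$ with a given $u'$. There are at most $(b+2)^3$ pairs $(u,u')$ of equal height, and consequently
\begin{equation}
f_{b+1}(B)\leq(b+2)^3\exp[4K\ln^2(b+1)]\left(\frac{f_b(B)}{B}\right)^2 . \label{eq:split}
\end{equation}

At $B=B_b^*$ the last factor in (\ref{eq:split}) equals 1, while the right-hand side of (\ref{eq:row}) equals $(B_b^*)^3\langle\e^{\kappa(M-2)}\rangle_i$. Comparing the two estimates, we find
\begin{equation}
\left\langle\e^{\kappa(M-2)}\right\rangle_i\leq\left(\frac{b+2}{B_c}\right)^3\exp[4K\ln^2(b+1)]\, . \label{eq:expmoment}
\end{equation}
Jensen's inequality and (\ref{eq:rows}) now yield
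\begin{equation}
\lambda_\phi\leq2+\frac1\kappa\left[4K\ln^2(b+1)+3\ln\frac{b+2}{B_c}\right]\leq\e^C\ln^2b\, , \label{eq:lphiup}
\end{equation}
with a constant $C$ that does not depend on $b$.

It remains to keep $\lambda_\phi$ away from 1. The first and last cells of a walk in $\Gamma_1(b)$ have height 0, so $\langle M\rangle_1\geq2$. For $\Gamma_2(b)$, where always $M\geq1$, we use the labels introduced above with $b-1$ in place of $b$. A walk with $M=1$ must begin with $z_0d_0w_0c_0$. If it proceeds to $w_1$, we replace $z_0d_0w_0c_0w_1$ by $z_0d_0z_1d_1w_1$. If it proceeds to the top of $c_0$, then $w_1$ is unvisited, and we replace $z_0d_0w_0c_0$ by $z_0d_0z_1d_1w_1c_0$. This map is one-to-one, adds at most one step, and produces walks with $M=2$. Hence the probability of $M\geq2$ is at least $B_c/(1+B_c)>1/5$, and (\ref{eq:rows}) gives
\begin{equation}
\lambda_\phi\geq6/5\, . \label{eq:lphilow}
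\end{equation}
Inserting (\ref{eq:lphiup}), (\ref{eq:lphilow}) and (\ref{eq:lnu}) into (\ref{eq:phi}), we arrive at the bounds (\ref{eq:main}). In particular,
\begin{equation}
\lim_{b\to\infty}\phi(b)=0\, . \label{eq:limit}
\end{equation}

\section{The crossover exponent $\phi$ in the case of typical $b$}

The two sides of (\ref{eq:main}) differ by a factor of order $\ln\ln b$. This gap can be narrowed for most $b$ once we know that
\[
\delta_b=\ln(B_b^*/B_c)\geq0
\]
decreases fast enough. For this purpose, and only in this section, we use the following result of the preprint \cite{OpenAI}. Let $Z_t(v)$ be the sum of $(x_c\e^{-t})^{|\gamma|}$ over the SAWs $\gamma$ on the infinite honeycomb lattice from a fixed vertex $o$ to $v$, where $|\gamma|$ is the number of edges. Then, for any unit vector $\mathbf n$, the threshold in $s$ for convergence of
\begin{equation}
\sum_vZ_t(v)\exp[s\,\mathbf n\cdot(v-o)] \label{eq:series}
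\end{equation}
is $t^{3/4+o(1)}$ as $t\to0^+$. The unit of length is the distance between neighbouring sites.

Fix $\theta>3/4$. For all small $\delta>0$ the series converges at $t=\delta/2$ and $s=\delta^\theta$. If $\mathbf n$ points along the wall, then by (\ref{eq:super}) the series dominates $\sum_k[f_b(B_c\e^{-\delta})\e^{sb}]^k$. Hence, for all $b$,
\begin{equation}
f_b(B_c\e^{-\delta})\leq\exp(-\delta^\theta b)\, . \label{eq:mass}
\end{equation}
Given $0<\varepsilon<1$, we take $\delta=b^{-4/3+\varepsilon}$ and choose $\theta$ so that $\eta=1-\theta(4/3-\varepsilon)$ is positive. By (\ref{eq:mass}) and (\ref{eq:low}), for large $b$ the function $\ln f_b$ increases by at least $b^\eta/2$ between $B_c\e^{-\delta}$ and $B_c$. It is a convex function of $\ln B$, so its slope is at least $b^\eta/(2\delta)$ for all $B\geq B_c$. At $B_b^*$ this slope is $\lambda_\nu$. Between $B_c$ and $B_b^*$ the function increases by at most $K\ln^2(b+1)$, again by (\ref{eq:low}). It follows that, for large $b$,
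\begin{equation}
\lambda_\nu\geq b^{4/3-\varepsilon}\, ,\qquad\delta_b\leq b^{-4/3+\varepsilon}\, . \label{eq:delta}
\end{equation}
In particular, $\delta_b\leq b^{-13/10}$ for large $b$.

We now apply (\ref{eq:row}) at the fixed point $B=B_{b+k}^*$ of a larger generator, with $k\geq1$. Using (\ref{eq:super}) and (\ref{eq:low}), we have
\[
B=f_{b+k}(B)\geq f_{k-1}(B)f_{b+1}(B)\geq\e^{-K\ln^2k}B^2B_b^*\left\langle\e^{(\delta_{b+k}-\delta_b)N+\kappa(M-2)}\right\rangle_i\, .
\]
Jensen's inequality, together with (\ref{eq:rows}) and $BB_b^*\geq B_c^2$, turns this into
\begin{equation}
\kappa\,[\lambda_\phi(b)-\Lambda]\leq(\delta_b-\delta_{b+k})\lambda_\nu(b)+K\ln^2k\, ,\qquad
\Lambda=2-\frac2\kappa\ln B_c=61.6\ldots \label{eq:tele}
\end{equation}
Thus a large value of $\lambda_\phi(b)$ forces a drop in the sequence $\delta_b$, and (\ref{eq:delta}) leaves little room for such drops.

First take $k=1$ and a large integer $L$, and put $\ell=\lfloor L^{3/4}\rfloor$. The differences $\delta_b-\delta_{b+1}$ with $L\leq b<L+\ell$ add up to at most $\delta_L$, so one of them is at most $L^{-13/10}/\ell$. Since $\lambda_\nu(b)\leq4L^2$, the right-hand side of (\ref{eq:tele}) is then at most ${\rm const}\times L^{-1/20}$, and $\lambda_\phi(b)<62$. Hence, for all large $L$, the interval $[L,L+L^{3/4}]$ contains a value of $b$ for which
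\begin{equation}
\frac{\ln(6/5)}{2\ln b}\leq\phi(b)\leq\frac{\ln62}{\ln b}\, . \label{eq:window}
\end{equation}

To treat almost all $b$ we must allow for the possibility that $\delta_b$ is not monotonic. Put $\tau=20K(\ln\ln L)^2$, and call $b\in[L,2L)$ exceptional if $\kappa[\lambda_\phi(b)-\Lambda]\geq\tau$. We sort the exceptional values into $O(\ln L)$ classes, defined by $R\leq\lambda_\nu(b)<2R$ with $R=L,2L,4L,\ldots$ and $R\leq4L^2$. Let $b_0<b_1<\cdots<b_J$ be the members of one class, with $J\geq1$, and let $k_j=b_j-b_{j-1}$. From (\ref{eq:tele}),
\[
R\,(\delta_{b_{j-1}}-\delta_{b_j})\geq\tau/2-K\ln^2(\e k_j)\, .
\]
The function $\ln^2(\e k)$ is increasing and concave for $k\geq1$, and $\sum_jk_j\leq L$. Summing over $j$, we therefore get
\[
4L^{7/10}\geq R\,\delta_{b_0}\geq J\left[\tau/2-K\ln^2(\e L/J)\right] .
\]
If $J\geq L/\ln^2L$ and $L$ is large, the bracket is at least $K(\ln\ln L)^2$ and the inequality fails. Each class thus has at most $1+L/\ln^2L$ members, and only $O(L/\ln L)$ values in $[L,2L)$ are exceptional. We conclude that, outside a set of integers $b$ of density zero,
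\begin{equation}
\lambda_\phi(b)=O\big((\ln\ln b)^2\big)\, ,\qquad\phi(b)\leq\frac{2\ln\ln\ln b+O(1)}{\ln b}\, . \label{eq:typical}
\end{equation}

Finally, consider the heuristic lower bound $\phi\geq\phi_l=1-(d_f-d_s)\nu$ of \cite{Bouchaud}, where $d_s=1$ is the dimension of the wall. Since $d_f<2$, the first inequality in (\ref{eq:delta}) gives $\phi_l\geq1-\nu\geq1/4-o(1)$. Together with (\ref{eq:limit}), this shows that
\begin{equation}
\liminf_{b\to\infty}\,[\phi_l(b)-\phi(b)]\geq1/4\, . \label{eq:BV}
\end{equation}
The violation of this bound that was observed numerically in \cite{Zivic} therefore occurs on every SG fractal with sufficiently large $b$.

\section{Discussion}

The limit $\phi\to0$, found in \cite{EV} for walks with three or four allowed directions, holds when all six directions are allowed. Both the Euclidean value $1/2$ and the finite-size scaling value $1/4$ are excluded. Since $2-d_f\sim\ln2/\ln b$, the bounds (\ref{eq:main}) say that $\phi$ vanishes linearly in $2-d_f$, up to at most a logarithmic factor.

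The value $1/4$ corresponds to the relation $\phi\sim1-\nu$ \cite{Kumar,EV} with $\nu=3/4$. By (\ref{eq:phi}), this relation means that $\lambda_\phi$ equals $\lambda_\nu/b$ up to a factor $b^{o(1)}$. In other words, the row at the wall would have to be visited about as often as an average row of the generator. For PDW this is so, because $\lambda_\nu$ is proportional to $b$. For the SAW, (\ref{eq:delta}) shows that an average row contains at least $b^{1/3-o(1)}$ steps, whereas the row at the wall contains only $O(\ln^2b)$. The two models thus share the limit of $\phi$, although only for PDW does $\phi$ approach $\phi_l$.

There is a simple heuristic reason for this depletion. At the symmetric fixed point a step at the wall has the same weight as a step in the bulk. On the honeycomb lattice, however, adsorption requires an extra factor $1+\sqrt2$ for each visit to the wall \cite{Beaton}. Inside one large generator the walk should therefore behave as a desorbed Euclidean chain, which touches the wall mainly near its ends. The Euclidean adsorption point, where $\phi=1/2$, is never approached.

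This picture suggests that $\lambda_\phi$ tends to a finite constant, as it does for PDW. We have not proved this, nor that $\lambda_\phi$ is bounded along the whole sequence of $b$. A power-law lower bound in place of (\ref{eq:low}) would reduce $\ln^2b$ to $\ln b$ in (\ref{eq:lphiup}), with no other change in the argument. Going further appears to require control of the walk near the corners of the generator, and we leave it as an open problem.

\appendix

\section*{Appendix A}
\refstepcounter{section}

Here we state the known facts about the critical honeycomb lattice that we need, and derive (\ref{eq:up}). Each honeycomb vertex is the centre of a triangle of the dual lattice. Let $\Omega$ be a convex polygon made of such triangles. Consider the SAWs in $\Omega$ that enter through a fixed boundary mid-edge and leave through any other boundary mid-edge. Let $\ell(\gamma)$ be the number of vertices of such a walk and $W(\gamma)$ its total turning angle. Summing the local relation of Duminil-Copin and Smirnov (lemma 1 of \cite{DCS}) over the vertices of $\Omega$ cancels all interior mid-edges, and the real part of what remains is
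\begin{equation}
\sum_\gamma x_c^{\ell(\gamma)}\cos\left[\tfrac38W(\gamma)\right]=1\, . \label{eq:dcs}
\end{equation}
Convexity gives $|W|\leq\pi$. Hence all terms are positive, and
\begin{equation}
\sum_\gamma x_c^{\ell(\gamma)}\leq\frac1{\cos(3\pi/8)}<3\, . \label{eq:three}
\end{equation}

The vertices of $T_n$ fill an equilateral triangle $\Omega$ of side $n+1$. Each site of $S_i$ has one boundary mid-edge on the corresponding side of $\Omega$, so each corner $P_i$ has two. For walks entering from below, $|W|=\pi$ if they leave through the bottom side, and $|W|=\pi/3$ otherwise. Let the walks enter below $P_1$, and keep in (\ref{eq:dcs}) only those that leave at $P_1$, $P_2$ or $P_3$. A walk of $N$ steps has $2N+1$ vertices, so for $n\geq1$
\[
x_c\cos\frac\pi8+x_cf_n(B_c)\left(3\cos\frac\pi8+\cos\frac{3\pi}8\right)\leq1\, .
\]
Since $2x_c\cos(\pi/8)=1$ and $2x_c\cos(3\pi/8)=\sqrt2-1$, this says that $(2+\sqrt2)f_n(B_c)\leq1$, which is (\ref{eq:up}).

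We also need a lower bound. The critical weight of the walks that cross a strip of $k$ rows from a fixed mid-edge is at least ${\rm const}/k$ (remark 2 of \cite{DCS}). For $k=2m+1$ this weight is at most $\cos(\pi/8)$ times the critical weight of the walks that go from the middle of the base of a triangle of side $k$ to its other two sides (section 4.1 of \cite{GM}, restated as lemma 2.3 of \cite{KP}). The two sides contribute equally. In our notation, there is thus a constant $a_1>0$ such that, for all $m\geq1$,
\begin{equation}
\sum_{\gamma\subset T_{2m}:\ (m,m,0)\to S_1}B_c^{N}\geq\frac{a_1}m\, . \label{eq:escape}
\end{equation}

\section*{Appendix B}
\refstepcounter{section}

This appendix proves (\ref{eq:low}). The operations involved (cutting at an extreme point, fixing end points by the pigeonhole principle, and reflecting) are standard, see for example \cite{HW,DKY}. All steps have weight $B_c$, and $a_2,a_3$ are positive constants. A \emph{bridge} of height $k\geq1$ is a SAW from a site at some height $h$ to a site at height $h+k$, all of whose sites except the last have heights in $[h,h+k-1]$. Its cells then also have heights in $[h,h+k-1]$, so bridges placed end to end form a SAW. The argument has four steps.

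\medskip\noindent
(i) \emph{Bridges of bounded width.} Take a walk counted in (\ref{eq:escape}), ending at $v\in S_1$. Let $k\in[m,2m]$ be the largest first coordinate of its sites, and let $p$ be the last site at which this value is attained. The part from $p$ to $v$, reversed and with the first and third coordinates exchanged, is a bridge of height $k$ contained in $T_{2m}$.

For fixed $p$, the possible initial parts have total weight less than 3. This is clear if $p=(m,m,0)$, when the initial part has no steps. Otherwise the walk leaves $p$ through the cell $p-e_1$, so it arrives through a cell $c$ with first coordinate $k$. We let the initial part enter through the mid-edge below $(m,m,0)$, and let it leave $c$ through the mid-edge towards $c+e_1$ instead of going on to $p$. It then has $2N$ vertices, so its weight is unchanged. It joins two boundary mid-edges of the trapezoid formed by the vertices of $T_{2m}$ with first coordinate at most $k$, and (\ref{eq:three}) applies.

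There are at most $(2m+1)^3$ pairs $(p,v)$. Hence for every $m\geq1$ there are a height $k\in[m,2m]$ and a family of bridges of height $k$, with common end points and diameters at most $2m$, whose total weight is at least $a_2m^{-4}$.

\medskip\noindent
(ii) \emph{Vertical bridges.} Follow any bridge of this family by the mirror image of any bridge of the same family, the mirror being the exchange of the first two coordinates. The resulting bridges have displacement $(-k,-k,2k)$ and total weight at least $a_2^2m^{-8}$. They stay within horizontal distance $2m$ of the vertical line through their end points.

\medskip\noindent
(iii) \emph{From the centre to a corner.} Let $n=3q+1$, and let $Q_i$ be the set of sites of $T_n$ whose $i$th coordinate is strictly larger than the other two. The sites $s_j=(j,j,n-2j)$, with $0\leq j\leq q$, lie on the vertical axis. Here $s_0=P_3$, and $s_q$ is the top corner of the central cell $(q,q,q)$. We go from $s_q$ to $s_0$ by a sequence of bridges.

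On reaching $s_j$ with $j\geq1$, put $d=\min(j,q-j)$ and $m=\lfloor d/4\rfloor$. If $m=0$, go to $s_{j-1}$ in two steps, through $(j-1,j,n-2j+1)$. These sites are in $Q_3$. If $m\geq1$, go to $s_{j-k}$ by any of the bridges of step (ii). A site $(v_1,v_2,v_3)$ of such a bridge satisfies $2(j-k)\leq v_1+v_2\leq2j$ and $|v_1-v_2|\leq4m$. Therefore
\[
0\leq j-4m\leq v_1,v_2\leq j+2m<n-2j\leq v_3\, ,
\]
and the site is again in $Q_3$.

Each bridge lowers $j$ by at least $\max(1,\lfloor d/4\rfloor)\geq(d+1)/8$. While $j>q/2$, it thus multiplies $q-j+1$ by at least $9/8$. Afterwards it multiplies $j+1$ by at most $7/8$. Hence $O(\ln(n+1))$ bridges suffice. The intermediate sites $s_j$ are the same for all the walks constructed, and each stage contributes a factor of at least $a_3(n+1)^{-8}$. The walks from $s_q$ to $P_3$ with all sites in $Q_3$ therefore have total weight at least $\exp[-K_1\ln^2(n+1)]$, for some constant $K_1$.

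\medskip\noindent
(iv) \emph{From corner to corner.} By symmetry, the same bound holds for the walks in $Q_1$ from $(q+1,q,q)$ to $P_1$, and for those in $Q_2$ from $(q,q+1,q)$ to $P_2$. Two such walks have no common site. They have no common cell either, since that cell would need two corners in $Q_1$ and two in $Q_2$. Neither uses the central cell, which has one corner in each $Q_i$. Joining them through the central cell, we obtain
\[
f_n(B_c)\geq B_c\exp[-2K_1\ln^2(n+1)]\qquad(n=3q+1)\, .
\]
The remaining $n\geq1$ are covered by $f_{n+1}(B_c)\geq B_cf_n(B_c)$, which is a case of (\ref{eq:super}). Since $f_0=1$, inequality (\ref{eq:low}) holds for all $n\geq0$ with a sufficiently large $K$.

\end{document}
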